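\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{step}{Step}[section]
\newtheorem{definition}{Definition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\Scal}{\operatorname{Scal}_g}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ua}{u_\alpha}

\title[The second best Hardy-Sobolev constant without blow-up]
{The second best Hardy-Sobolev constant on manifolds: a proof without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the optimal Hardy-Sobolev inequality on a closed Riemannian manifold has no
extremal, then its second best constant is determined by the scalar curvature at
the singular point or, in dimension three, by the vanishing of a mass. Cheikh Ali
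derived this theorem from pointwise blow-up estimates and a Pohozaev identity. We
give a short proof that uses neither. The Euclidean inequality keeps its sharp
constant when the tangential part of the gradient is given a weight slightly less
than one. Hence only the radial direction has to be compared accurately with
Euclidean space, and an explicit change of variables does this.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension
$n\geq3$, let $x_0\in M$ and let $s\in(0,2)$. We write $r:=d_g(\cdot,x_0)$,
$\ball_\delta:=\{r<\delta\}$, $\Delta_g:=-\operatorname{div}_g\nabla$, and
$p:=2^\star(s)=\frac{2(n-s)}{n-2}$. For $u$ in the Sobolev space $H_1^2(M)$ and
$b\in\rr$, set
\[
\|u\|_{p,s}:=\Big(\int_M|u|^pr^{-s}\,dv_g\Big)^{1/p},\qquad
I_b(u):=\int_M\big(|\nabla u|_g^2+bu^2\big)\,dv_g .
\]
Let $\mu:=\mu_s(\rr^n)$ be the largest constant such that
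\begin{equation}\label{HS}
\mu\|v\|_*^2\leq\int_{\rr^n}|\nabla v|^2\,dy,\qquad\text{where }
\|v\|_*:=\Big(\int_{\rr^n}|v|^p|y|^{-s}\,dy\Big)^{1/p},
\end{equation}
for all $v\in H_1^2(\rr^n)$. Jaber \cite{J2} showed that there is $b>0$ with
$\mu\|u\|_{p,s}^2\leq I_b(u)$ for all $u\in H_1^2(M)$; the case $s=0$ is due to
Hebey-Vaugon \cite{HV}. The least such $b$ is the \emph{second best constant}
$B_s(g)$. It is positive, as one sees by taking $u\equiv1$, and it gives the
optimal inequality
\begin{equation}\label{opt}
\mu\|u\|_{p,s}^2\leq I_{B_s(g)}(u)\qquad\text{for all }u\in H_1^2(M).
\end{equation}

\begin{definition}
An extremal for \eqref{opt} is a nonzero function in $H_1^2(M)$ for which
\eqref{opt} is an equality.
\end{definition}

For $s=0$, the value of the second best constant in the absence of extremals was
found by Djadli-Druet \cite{DD} when $n\geq4$ and by Druet \cite{D} when $n=3$.
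The singular case is Theorem 1.2 of Cheikh Ali \cite{CA}. It involves the constant
\[
c_{n,s}:=\frac{(n-2)(6-s)}{12(2n-2-s)} .
\]

\begin{theo}[Cheikh Ali]\label{main}
Let $n\geq3$ and $s\in(0,2)$, and suppose that \eqref{opt} has no extremal.
\begin{itemize}
\item If $n\geq4$, then $B_s(g)=c_{n,s}\Scal(x_0)$.
\item If $n=3$, then the mass of $\Delta_g+B_s(g)$ at $x_0$ is zero.
\end{itemize}
\end{theo}

Let us recall the meaning of the mass. For $n=3$ and $b>0$, the Green's function
$G_b$ of $\Delta_g+b$ with pole $x_0$ is smooth and positive on
$M\setminus\{x_0\}$, and
\begin{equation}\label{mass}
G_b=\frac1{4\pi r}+m(b)+o(1)\qquad\text{as }r\to0
\end{equation}
(see \cite{DHR,J1}). The number $m(b)$ is the mass of $\Delta_g+b$ at $x_0$.

The purpose of this note is to give a direct proof of Theorem \ref{main}. We
deduce it, by a soft compactness argument, from two inequalities.

\begin{theo}\label{local}
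Let $n\geq3$ and $b>c_{n,s}\Scal(x_0)$. There is $\delta>0$ such that
$\mu\|u\|_{p,s}^2\leq I_b(u)$ for all $u\in H_1^2(M)$ supported in $\ball_\delta$.
\end{theo}

\begin{theo}\label{three}
Let $n=3$, and let $b>0$ satisfy $m(b)<0$. There is $\delta>0$ such that
\[
\mu\Big(\int_{\ball_\delta}|u|^pr^{-s}\,dv_g\Big)^{2/p}\leq I_b(u)
\qquad\text{for all }u\in H_1^2(M).
\]
\end{theo}

Both rest on the fact that, for $s>0$, inequality \eqref{HS} does not need the
whole tangential gradient (Lemma \ref{slack}). The unused part absorbs every error
involving tangential derivatives. The remaining errors are given the right sign by
reparametrizing the geodesics issuing from $x_0$ and multiplying $u$ by a positive
function. The constant $c_{n,s}$ comes from solving a $2\times2$ linear system.

\medskip
The proof in \cite{CA} proceeds differently. It establishes sharp pointwise
estimates for concentrating solutions of the Euler-Lagrange equation, following
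Druet-Hebey-Robert \cite{DHR}, and inserts them in a Pohozaev identity. This
analysis was extended by Cheikh Ali-Mazumdar \cite{CAM} to solutions with no energy
bound. Those results on general blowing-up solutions are neither used nor reproved
here, and no nonlinear equation appears below.

Several of our ingredients are known. Lemma \ref{slack} is a symmetry statement for
Caffarelli-Kohn-Nirenberg inequalities; the optimal result of this kind is due to
Dolbeault-Esteban-Loss \cite{DEL}. The elementary proof that we include follows
Chiba-Horiuchi \cite{CH} and Alvino-Brock-Chiacchio-Mercaldo-Posteraro
\cite{ABCMP}. The easy half of Theorem \ref{main} (Steps \ref{lower} and
\ref{lower3}) follows from the test-function estimates of Jaber \cite{J1}; we
reprove it in a few lines. Dividing by the Green's function and inverting the
coordinates is a device from the Yamabe problem \cite{LP}. The partition of unity
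in Step \ref{IMS} is that of Aubin \cite{A} and Jaber \cite{J1}, and Step
\ref{conc} is a soft form of the $L^2$-concentration of \cite{DD}. Almost
minimizers also replace solutions in Frank-K\"onig-Kova\v r\'ik \cite{FKK}. What
seems to be new is the combination of Lemma \ref{slack} with the changes of
variables of Steps \ref{chart} and \ref{inversion}.

Section \ref{sec:eucl} collects the preliminary inequalities. Theorems \ref{local}
and \ref{three} are proved in Sections \ref{sec:local} and \ref{sec:three}, and
Theorem \ref{main} in Section \ref{sec:main}.

\section{Preliminary inequalities}\label{sec:eucl}

From now on $B:=B_s(g)$. In $\rr^n$ we write $y=\rho\theta$ with $\rho=|y|$, and
$|\nabla v|^2=(\partial_\rho v)^2+|\nabla^Tv|^2$, where
$|\nabla^Tv|=\rho^{-1}|\nabla_\theta v|$. By Lieb \cite[Theorem 4.3]{L}, the two
sides of \eqref{HS} are finite and equal for
\[
U:=(1+\rho^{2-s})^{-\frac{n-2}{2-s}} .
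\]
Since $n\geq3$, smooth functions vanishing near a given point are dense in
$H_1^2$. We also use the ground state identity. If $\varphi>0$ is smooth and
$\Delta_g\varphi+V\varphi=0$ in an open set $\Omega\subset M$, and if $u=\varphi v$
is an $H_1^2$ function with compact support in $\Omega$, then
\begin{equation}\label{GS}
\int_\Omega\big(|\nabla u|_g^2+Vu^2\big)\,dv_g=\int_\Omega\varphi^2|\nabla v|_g^2\,dv_g .
\end{equation}
This follows by integrating
$|\nabla u|_g^2=\varphi^2|\nabla v|_g^2+\langle\nabla\varphi,\nabla(\varphi v^2)\rangle_g$
by parts. Finally, we set
\[
\beta:=1-\frac{s}{2(n-1)}\in(0,1).
\]

\begin{lem}\label{slack}
For all $v\in H_1^2(\rr^n)$,
\[
\mu\|v\|_*^2\leq\int_{\rr^n}\big((\partial_\rho v)^2+\beta^2|\nabla^Tv|^2\big)\,dy .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{slack}]
Replacing $v$ by $|v|$ and using density, we may assume that
$0\leq v\in C_c^\infty(\rr^n\setminus\{0\})$. Put $z:=\rho^\beta\theta$,
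$w(z):=v(y)$ and $k:=|y|/|z|$. Then $dy=\beta^{-1}k^n\,dz$, and the choice of
$\beta$ gives $\rho^{-s}=k^{2-2n}$. Moreover $k^{n-2}=|z|^\ell$, where
$\ell:=\frac{(n-2)s}{2n-2-s}\in(0,1)$. Therefore
\begin{equation}\label{power}
\begin{gathered}
\int\big((\partial_\rho v)^2+\beta^2|\nabla^Tv|^2\big)\,dy
=\beta\int|\nabla w|^2|z|^{\ell}\,dz,\\
\|v\|_*^p=\beta^{-1}\int w^p|z|^{-\ell}\,dz .
\end{gathered}
\end{equation}

We rearrange $w$ with respect to the measure $d\nu:=|z|^{-\ell}dz$. Let
$E_t:=\{w>t\}$ and $F(t):=\nu(E_t)$. Let $w^*$ be the radial nonincreasing function
for which $E_t^*:=\{w^*>t\}$ is the centered ball of $\nu$-measure $F(t)$. The
density of $\nu$ is larger inside $E_t^*$ than outside, so $|E_t|\geq|E_t^*|$. The
classical isoperimetric inequality then gives $\Per(E_t)\geq\Per(E_t^*)$.

The regular values of $w$ form an open subset of $(0,\max w)$, of full measure by
Sard's theorem. On this set $F$ is $C^1$, with
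\[
-F'(t)=\int_{\partial E_t}|z|^{-\ell}|\nabla w|^{-1}\,d\sigma>0 .
\]
So the profile of $w^*$ is $C^1$ at the corresponding radii, and the same formula
holds for $w^*$. The integral of the derivative of this monotone profile over those
radii accounts for its whole variation, so the profile is absolutely continuous.
For a regular value $t$, the Cauchy-Schwarz inequality gives
\[
\int_{\partial E_t}|z|^{\ell}|\nabla w|\,d\sigma\geq\frac{\Per(E_t)^2}{-F'(t)}
\geq\frac{\Per(E_t^*)^2}{-F'(t)}=\int_{\partial E_t^*}|z|^{\ell}|\nabla w^*|\,d\sigma .
\]
Integrating in $t$ and using the coarea formula, we see that replacing $w$ by $w^*$
does not increase the first line of \eqref{power}. It leaves the second line
unchanged. The function $v^*(y):=w^*(z)$ is radial, and for radial functions the
lemma is \eqref{HS}.
\end{proof}

In dimension three we shall need a version with no boundary condition.

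\begin{lem}\label{ext}
Let $Z>0$, and let $v$ be smooth on $\{\rho\geq Z\}$ and zero for large $\rho$. Then
\[
\mu\Big(\int_{\rho>Z/(1-\beta)}|v|^p\rho^{-s}\,dy\Big)^{2/p}
\leq\int_{\rho>Z}\big((\partial_\rho v)^2+\beta|\nabla^Tv|^2\big)\,dy .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{ext}]
For $t>0$, let $\rho(t):=\max\{t,Z+\beta t\}$ and
$\tilde v(t\theta):=v(\rho(t)\theta)$. The function $\tilde v$ is bounded with
compact support, and $|\nabla\tilde v|\leq C/t$, so $\tilde v\in H_1^2(\rr^n)$. It
equals $v$ for $t>Z/(1-\beta)$. Since $t\leq\rho(t)$ and $\beta\leq\rho'(t)\leq1$,
\[
\big(t^{n-1}(\partial_t\tilde v)^2+\beta^2t^{n-3}|\nabla_\theta\tilde v|^2\big)\,dt
\leq\big(\rho^{n-1}(\partial_\rho v)^2+\beta\rho^{n-3}|\nabla_\theta v|^2\big)\,d\rho .
\]
It remains to apply Lemma \ref{slack} to $\tilde v$.
\end{proof}

\section{A cubic change of variables and proof of Theorem \ref{local}}\label{sec:local}

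\begin{step}\label{chart}
Let $\eta\in\rr$. There are smooth coordinates $y$ centered at $x_0$ and a smooth
function $\varphi>0$ near $x_0$ such that, as $\rho=|y|\to0$,
\begin{align}
\varphi^2|\nabla v|_g^2\,dv_g&=\Big[\big(1+\eta\rho^2+O(\rho^3)\big)(\partial_\rho v)^2
+\big(1+O(\rho)\big)|\nabla^Tv|^2\Big]dy,\label{en}\\
\varphi^pr^{-s}\,dv_g&=\big(1-\eta\rho^2+O(\rho^3)\big)\rho^{-s}\,dy,\label{wt}
\end{align}
with constants independent of $v$, and such that $V:=-\Delta_g\varphi/\varphi$
satisfies
\begin{equation}\label{V}
V(x_0)=c_{n,s}\Scal(x_0)+\tfrac{n(n-2)}2\,\eta .
\end{equation}
\end{step}

\begin{proof}[Proof of Step \ref{chart}]
Identify $T_{x_0}M$ isometrically with $\rr^n$ and put
$R(y):=\frac16\Ric_{x_0}(y,y)$. In normal coordinates $X$ we have
$g_{ij}=\delta_{ij}+O(|X|^2)$ and $dv_g=(1-R(X)+O(|X|^3))\,dX$; see \cite{LP}.
Given two quadratic forms $P,Q$ on $\rr^n$, we define $y$ and $\varphi$ by
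\[
X=(1+P(y))\,y,\qquad\varphi=1+Q(y).
\]
Then $r=(1+P)\rho$, $\partial_\rho r=1+3P$ and $dX=(1+P)^{n-1}(1+3P)\,dy$, so
\[
dv_g=\big(1+(n+2)P-R+O(\rho^3)\big)\,dy .
\]
In the coordinates $y$, the metric is $\mathrm{Id}+h$ with $h=O(\rho^2)$, and its
inverse is $\mathrm{Id}-h+O(\rho^4)$. Each ray $\rho\mapsto\rho\theta$ runs along a
geodesic with speed $1+3P$, so $h(\theta,\theta)=6P+O(\rho^4)$. The mixed terms of
$h(\nabla v,\nabla v)$ are controlled by
$2\rho^2|\partial_\rho v||\nabla^Tv|\leq\rho^3(\partial_\rho v)^2+\rho|\nabla^Tv|^2$.
Hence
\[
|\nabla v|_g^2=\big(1-6P+O(\rho^3)\big)(\partial_\rho v)^2+\big(1+O(\rho)\big)|\nabla^Tv|^2 .
\]
Multiplying these expansions, we get \eqref{en} and \eqref{wt} provided that
\[
2Q+(n-4)P=R+\eta\rho^2,\qquad pQ+(n+2-s)P=R-\eta\rho^2 .
\]
The determinant of this system is $2(n+2-s)-p(n-4)=\frac{4(2n-2-s)}{n-2}\neq0$. So
it has a solution $(P,Q)$, and
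\[
Q=\frac{(n-2)(6-s)}{4(2n-2-s)}\,R+\frac{n-2}4\,\eta\rho^2
=\frac{c_{n,s}}2\Ric_{x_0}(y,y)+\frac{n-2}4\,\eta\rho^2 .
\]
Since $V(x_0)=\sum_i\partial_i^2Q$, this gives \eqref{V}.
\end{proof}

\begin{step}
Theorem \ref{local} holds.
\end{step}

\begin{proof}
Take $\eta>0$ so small that $V(x_0)<b$. On a small ball $\ball_\delta$ we have
$V\leq b$, the two coefficients in \eqref{en} are at least $1$ and $\beta^2$
respectively, and the coefficient in \eqref{wt} is at most $1$. If $u=\varphi v$ is
supported in $\ball_\delta$, then Lemma \ref{slack} and \eqref{GS} give
\[
\mu\|u\|_{p,s}^2\leq\mu\|v\|_*^2\leq\int_{\ball_\delta}\varphi^2|\nabla v|_g^2\,dv_g
\leq I_b(u).\qedhere
\]
\end{proof}

The opposite sign of $\eta$ gives the lower bound on $B$.

\begin{step}\label{lower}
If $n\geq4$, then $B\geq c_{n,s}\Scal(x_0)$.
\end{step}

\begin{proof}[Proof of Step \ref{lower}]
Otherwise we can take $\eta<0$ with $V(x_0)>B$. By \eqref{opt}, \eqref{GS},
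\eqref{en} and \eqref{wt}, there are $\epsilon,\delta>0$ such that every radial
$v\in H_1^2(\rr^n)$ vanishing for $\rho\geq\delta$ satisfies
\[
\mu\|v\|_*^2\leq\mu\|\varphi v\|_{p,s}^2\leq I_B(\varphi v)
\leq\int\big(|\nabla v|^2-\epsilon v^2\big)\,dy .
\]
Let $U_T:=(U-U(T))_+$, where $U(T)\leq T^{2-n}$ is the value of $U$ at radius $T$,
and take $v(y)=U_T(Ty/\delta)$. Since
$\int|\nabla U_T|^2\leq\int|\nabla U|^2=\mu\|U\|_*^2$, scaling yields
\[
\epsilon\delta^2T^{-2}\int U_T^2\,dy\leq\mu\big(\|U\|_*^2-\|U_T\|_*^2\big)=O(T^{2-n})
\qquad\text{as }T\to\infty .
\]
The last estimate holds because $U^p-U_T^p\leq pU(T)U^{p-1}$ and $U^{p-1}\rho^{-s}$
is integrable. Thus $\int U_T^2=O(T^{4-n})$. This is impossible, since $\int U_T^2$
increases to $\int U^2$, which is positive, and is infinite when $n=4$.
\end{proof}

\section{An inversion and proof of Theorem \ref{three}}\label{sec:three}

In this section $n=3$, so that $p=6-2s$. For $b>0$ we put $\varphi:=4\pi G_b$ and
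$A:=4\pi m(b)$. Identity \eqref{GS} holds with $V=b$ and
$\Omega=M\setminus\{x_0\}$. To the point $\exp_{x_0}(r\theta)$ we assign the
coordinates
\[
y=\rho\theta,\qquad\rho:=\frac1r+2A .
\]
For $Z$ large, they identify a small punctured ball around $x_0$ with $\{\rho>Z\}$.

\begin{step}\label{inversion}
As $r\to0$, uniformly in $v$,
\begin{align}
\varphi^2|\nabla v|_g^2\,dv_g&=\Big[\big(1-2Ar+o(r)\big)(\partial_\rho v)^2
+\big(1+o(1)\big)|\nabla^Tv|^2\Big]dy,\label{en3}\\
\varphi^pr^{-s}\,dv_g&=\big(1+2Ar+o(r)\big)\rho^{-s}\,dy .\label{wt3}
\end{align}
\end{step}

\begin{proof}[Proof of Step \ref{inversion}]
In geodesic polar coordinates, $dv_g=(1+O(r^2))r^2\,dr\,d\theta$ and
$|\nabla v|_g^2=(\partial_rv)^2+(1+O(r^2))r^{-2}|\nabla_\theta v|^2$. With
$k:=r\rho=1+2Ar$ and $d\rho=-r^{-2}dr$, these formulas become
\begin{gather*}
dv_g=(1+O(r^2))\,k^{-2}r^6\,dy,\\
|\nabla v|_g^2=r^{-4}\big[(\partial_\rho v)^2+(1+O(r^2))k^2|\nabla^Tv|^2\big].
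\end{gather*}
By \eqref{mass}, $r\varphi=1+Ar+o(r)$. Up to factors $1+O(r^2)$, the three
coefficients in \eqref{en3} and \eqref{wt3} are $(r\varphi)^2k^{-2}$,
$(r\varphi)^2$ and $(r\varphi)^{6-2s}k^{s-2}$. Expanding them gives the claim.
\end{proof}

\begin{step}
Theorem \ref{three} holds.
\end{step}

\begin{proof}
Here $A<0$. Fix $Z$ so large that, for $\rho>Z$, the two coefficients in
\eqref{en3} are at least $1$ and $\beta$ respectively, and the coefficient in
\eqref{wt3} is at most $1$. Let $\ball_\delta\setminus\{x_0\}$ correspond to
$\{\rho>Z/(1-\beta)\}$. By density we may assume that $u=\varphi v$ is smooth and
vanishes near $x_0$. Then \eqref{GS} and Lemma \ref{ext} give
\begin{align*}
I_b(u)=\int_M\varphi^2|\nabla v|_g^2\,dv_g
&\geq\int_{\rho>Z}\big((\partial_\rho v)^2+\beta|\nabla^Tv|^2\big)\,dy\\
&\geq\mu\Big(\int_{\ball_\delta}|u|^pr^{-s}\,dv_g\Big)^{2/p}.\qedhere
\end{align*}
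\end{proof}

\begin{step}\label{lower3}
We have $m(B)\leq0$.
\end{step}

\begin{proof}[Proof of Step \ref{lower3}]
Take $b=B$ and suppose that $A>0$. Fix $Z$ so large that, for $\rho>Z$, the first
coefficient in \eqref{en3} is at most $1$ and the coefficient in \eqref{wt3} is at
least $1+A/\rho$. For $T>0$, let $v:=U(y/T)$ on $\{\rho>Z\}$, extended continuously
by a constant to the rest of $M\setminus\{x_0\}$. For $\epsilon>0$, the function
$\varphi\,(v-\epsilon)_+$ is Lipschitz and vanishes near $x_0$. We apply
\eqref{opt} and \eqref{GS} to it and let $\epsilon\to0$, which gives
\[
\mu\Big(\int_{\rho>Z}\Big(1+\frac A\rho\Big)U(y/T)^p\rho^{-s}\,dy\Big)^{2/p}
\leq T\int_{\rr^3}|\nabla U|^2\,dy=\mu T\|U\|_*^2 .
\]
After rescaling, this reads
\[
\frac AT\int_{\rho>Z/T}U^p\rho^{-1-s}\,dy\leq\int_{\rho<Z/T}U^p\rho^{-s}\,dy=O(T^{s-3}).
\]
Since $s<2$, this fails for large $T$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

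Suppose that \eqref{opt} has no extremal. By Steps \ref{lower} and \ref{lower3}, it
remains to prove that $m(B)\geq0$ if $n=3$, and that $B\leq c_{n,s}\Scal(x_0)$ if
$n\geq4$. Let
\[
\D(u):=I_B(u)-\mu\|u\|_{p,s}^2\geq0 .
\]
Since $B$ cannot be lowered and $\D(|u|)=\D(u)$, there are $\ua\in H_1^2(M)$ with
\[
\ua\geq0,\qquad\|\ua\|_2=1,\qquad\D(\ua)\to0\quad\text{as }\alpha\to\infty .
\]

\begin{step}\label{infty}
We have $\|\ua\|_{p,s}\to\infty$.
\end{step}

\begin{proof}[Proof of Step \ref{infty}]
Otherwise a subsequence is bounded in $H_1^2(M)$, and we may assume that $\ua\to u$
weakly in $H_1^2$, strongly in $L^2$ and almost everywhere. In particular
$\|u\|_2=1$. The Brezis-Lieb lemma \cite{BL} gives
$\|\ua\|_{p,s}^p=\|u\|_{p,s}^p+\|\ua-u\|_{p,s}^p+o(1)$. Since $t\mapsto t^{2/p}$ is
subadditive and $I_B(\ua)=I_B(u)+I_B(\ua-u)+o(1)$, we get
\[
\D(\ua)\geq\D(u)+\D(\ua-u)+o(1)\geq\D(u)+o(1).
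\]
So $\D(u)=0$ and $u$ is an extremal, contrary to our assumption.
\end{proof}

We shall use Step \ref{infty} in the following form. Since $p>2$,
\begin{equation}\label{concave}
\big(\|\ua\|_{p,s}^p+O(1)\big)^{2/p}=\|\ua\|_{p,s}^2+o(1).
\end{equation}

For small $\delta>0$, fix smooth functions $\chi,\zeta$ with $\chi^2+\zeta^2=1$,
such that $\chi=1$ on $\ball_{\delta/2}$ and $\chi$ is supported in $\ball_\delta$.

\begin{step}\label{IMS}
There is $C_\delta>0$ such that, for all $u\in H_1^2(M)$,
\begin{equation}\label{split}
\D(u)\geq\D(\chi u)+\frac12\|\nabla(\zeta u)\|_2^2
-C_\delta\int_{M\setminus\ball_{\delta/2}}u^2\,dv_g .
\end{equation}
In particular, $(\ua)$ is bounded in $H_1^2$, hence in $L^p$, outside every
neighborhood of $x_0$.
\end{step}

\begin{proof}[Proof of Step \ref{IMS}]
We have
\[
I_B(u)=I_B(\chi u)+I_B(\zeta u)-\int_M(|\nabla\chi|_g^2+|\nabla\zeta|_g^2)u^2\,dv_g,
\]
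and the triangle inequality in $L^{p/2}$ gives
$\|u\|_{p,s}^2\leq\|\chi u\|_{p,s}^2+\|\zeta u\|_{p,s}^2$. The weight $r^{-s}$ is
bounded on the support of $\zeta$, and $p<\frac{2n}{n-2}$. So, by the Sobolev,
H\"older and Young inequalities,
$\mu\|\zeta u\|_{p,s}^2\leq\frac12\|\nabla(\zeta u)\|_2^2+C\|\zeta u\|_2^2$. These
three relations give \eqref{split}. The last assertion follows because
$\D(\chi\ua)\geq0$ and $\zeta^2=1$ outside $\ball_\delta$.
\end{proof}

\begin{step}
Theorem \ref{main} holds when $n=3$.
\end{step}

\begin{proof}
Suppose that $m(B)<0$. For $b\in[B/2,B]$ we have
$(\Delta_g+b)(G_b-G_B)=(B-b)G_B$ on $M$, with $G_B\in L^2(M)$. The $L^2$ elliptic
estimate and the embedding $H_2^2(M)\subset C^0(M)$ give
$|m(b)-m(B)|\leq C(B-b)$. Hence $m(b)<0$ for some $b\in(0,B)$. Let $\delta$ be
given by Theorem \ref{three}. By Step \ref{IMS},
$\int_{\ball_\delta}\ua^pr^{-s}\,dv_g=\|\ua\|_{p,s}^p+O(1)$. So Theorem \ref{three}
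and \eqref{concave} give $I_b(\ua)\geq\mu\|\ua\|_{p,s}^2+o(1)$, that is,
$\D(\ua)\geq B-b+o(1)$. This contradicts $\D(\ua)\to0$.
\end{proof}

\begin{step}\label{conc}
If $n\geq4$, then, up to a subsequence, $\ua\to0$ in
$L^2_{loc}(M\setminus\{x_0\})$.
\end{step}

\begin{proof}[Proof of Step \ref{conc}]
By Step \ref{IMS} and Rellich's theorem, a subsequence converges in
$L^2_{loc}(M\setminus\{x_0\})$ to some $w\geq0$ with $\|w\|_2\leq1$. Let
$\psi\in C_c^\infty(M\setminus\{x_0\})$ and $t\in\rr$. By Step \ref{IMS},
$\|\ua+t\psi\|_{p,s}^p=\|\ua\|_{p,s}^p+O(1)$. Therefore \eqref{concave} gives
\[
0\leq\lim_{\alpha\to\infty}\D(\ua+t\psi)
=2t\int_Mw\,(\Delta_g\psi+B\psi)\,dv_g+t^2I_B(\psi).
\]
As $t$ is arbitrary, the last integral vanishes. Now take $\psi=\psi_\epsilon$ with
$0\leq\psi_\epsilon\leq1$, equal to $0$ on $\ball_\epsilon$ and to $1$ outside
$\ball_{2\epsilon}$, and such that $|\Delta_g\psi_\epsilon|\leq C\epsilon^{-2}$.
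Then
\[
B\int_Mw\psi_\epsilon\,dv_g=-\int_Mw\,\Delta_g\psi_\epsilon\,dv_g
\leq C\epsilon^{\frac{n-4}2}\|w\|_{L^2(\ball_{2\epsilon})}\longrightarrow0
\quad\text{as }\epsilon\to0 .
\]
Since $B>0$ and $w\geq0$, we conclude that $w=0$.
\end{proof}

\begin{step}
Theorem \ref{main} holds when $n\geq4$.
\end{step}

\begin{proof}
Let $b>c_{n,s}\Scal(x_0)$, and take $\delta$ as in Theorem \ref{local}. Then
$\D(\chi\ua)\geq(B-b)\|\chi\ua\|_2^2$. By Step \ref{conc}, $\|\chi\ua\|_2\to1$, and
the integral in \eqref{split} tends to $0$ for $u=\ua$. Passing to the limit in
\eqref{split} gives $0\geq B-b$. Hence $B\leq c_{n,s}\Scal(x_0)$, which completes
the proof of Theorem \ref{main}.
\end{proof}

\noindent\textbf{Remark.} The proof of \eqref{split} is valid with any constant $b$
in place of $B$. Combined with Theorem \ref{local}, it gives
$\mu\|u\|_{p,s}^2\leq I_{b+C}(u)$ on $H_1^2(M)$ for some constant $C$. So the
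argument also reproves the finiteness of $B_s(g)$, and does not depend on the
blow-up analysis of \cite{J2}.

\end{document}
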